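\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact scaling law for the shift of the deconfinement temperature in a finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the schematic two-phase model of strongly interacting matter for the volume dependence of its effective critical temperature, which has so far been described by power-law fits. At any baryochemical potential with $T_C>0$, the shift is a sum of terms $V^{-2/3}$, $V^{-1}\ln V$ and $V^{-1}$ with explicit coefficients. The leading term is due to the curvature energy of the plasma droplet, while color-neutrality first enters the logarithmic term. The law holds for the usual approximate equation of state and also for the exact modes of the bag with exact color projection. The reported exponent $0.75$ is explained by a broad maximum of a running exponent, whose height we give in closed form. At the zero-temperature end of the phase boundary the approximate equation of state yields the exponent $1/3$. Finally, we determine the baryon-number susceptibilities at the shifted transition.
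\end{abstract}

\maketitle

\section{Introduction}
Strongly interacting matter is produced in the laboratory only in small volumes. Its phase structure can therefore be inferred from experiment only if the finite-size corrections are understood. A model which allows one to study them at any baryon density was introduced by Spieles, St\"ocker and Greiner \cite{SSG} and developed by Spieles, Bleicher and Greiner \cite{SBG1,SBG2}. It consists of a hadron gas and a color-neutral plasma droplet whose volume fractions fluctuate. Numerically, its effective critical temperature is shifted by $\Delta T_C\sim V^{-\lambda}$, with $\lambda\approx0.7$ in Ref.~\cite{SSG}. The main finding of Ref.~\cite{SBG2} is that $\lambda\approx0.75$ regardless of the baryochemical potential and the bag constant, and the shift is attributed to color-neutrality. A related model gave $\lambda=0.876\pm0.041$ \cite{Ladrem}. These values are not among those known for first order transitions, $\lambda=1$ without walls \cite{Binder} and $\lambda=1/3$ for walls with a surface free energy \cite{Borgs}. To our knowledge they have remained unexplained.

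In the following, we replace the fit of Ref.~\cite{SBG2} by an exact asymptotic law with $\lambda=2/3$ (Sec.~\ref{sec:law}) and extend it to the exact spectrum of the bag (Sec.~\ref{sec:modes}). We then show why a fit finds $0.75$ (Sec.~\ref{sec:run}) and how far the shift is independent of $\mu_B$ (Sec.~\ref{sec:mu}). No simulation is involved. The numbers we derive are evaluations of closed expressions.

\section{The model}\label{sec:model}
The volume $V=4\pi R^3/3$ is shared by a hadron gas of volume $\xi V$ and one spherical droplet of volume $V_q=4\pi r^3/3=uV$, where $u=1-\xi$. The droplet contains free gluons and two flavors of massless quarks. We use the variables
\begin{equation}
x=RT,\qquad s=rT=xu^{1/3},\qquad m=\frac{\mu_B}{3\pi T}
\end{equation}
and the abbreviations
\begin{equation}
P=\frac{37}{90}+m^2+\frac{m^4}{2},\qquad y=\pi\Big(\frac{38}{9}+2m^2\Big).
\end{equation}
The bulk pressure of the plasma is $p_q=\pi^2T^4P-B$. The hadronic pressure $p_h(T,\mu_B)$ may be any analytic function, for instance that of the corrected resonance gas of Ref.~\cite{SBG2}. At given $\mu_B$, the difference $\Delta p=p_q-p_h$ vanishes at the bulk critical temperature $T_C$. Except in the last part of Sec.~\ref{sec:mu} we assume $T_C>0$ and $\Delta\sigma\equiv\partial\Delta p/\partial T>0$ at $T_C$.

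We write the partition function of the droplet as $\exp[p_qV_q/T-W(s,m)]$, so that $W$ collects all finite-size effects. The total system is then described by
\begin{equation}\label{eq:Z}
Z=e^{p_hV/T}\int_0^1du\;e^{Gu-W(s,m)},\qquad G=\frac{V\Delta p}{T}.
\end{equation}
The normalized integrand is the probability density of $u$. As in Ref.~\cite{SBG2}, $T_C^{\rm eff}$ is defined by $\langle\xi\rangle=1/2$, and $\Delta T_C=T_C^{\rm eff}-T_C$. Two versions of $W$ are considered.

{\it Version A} is the approximation of Elze and Greiner \cite{EG}, used in Refs.~\cite{SSG,SBG2}. It includes the constraints on color and total momentum:
\begin{equation}\label{eq:WA}
W=ys+4\ln C+\tfrac32\ln D-\ln\big(\tfrac12\sqrt{\pi/3}\,\big),
\end{equation}
where
\begin{align}
C&=C_0s^3+\frac{20s}{3\pi},& C_0&=\frac{8\pi}{3}\Big(\frac43+m^2\Big),\nonumber\\
D&=D_0s^3-\frac{ys}{3},& D_0&=\frac{8\pi^3}{3}P .
\end{align}
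The term $ys$ is the curvature energy in units of $T$. Equation (\ref{eq:WA}) fails for very small droplets. Following Ref.~\cite{SSG}, we freeze the free energy density below $r=1/T$, i.e., we set $W(s)=W(1)s^3$ for $s<1$.

{\it Version B} uses neither a smoothed level density nor a saddle point, and needs no such prescription. Here
\begin{equation}\label{eq:WB}
W=X-\ln Z_1,\qquad X=\frac{4\pi^3}{3}Ps^3,
\end{equation}
where $Z_1$ is the grand canonical trace over all color-singlet states built from the discrete modes of the spherical MIT bag. As in version A, the zero-point energy is omitted. The total momentum is not constrained, since the wall breaks translation invariance.

In both versions $W$ is bounded for bounded $s$ and $m$, and
\begin{equation}\label{eq:W}
W=ys+\gamma\ln s+w_0(m)+O\Big(\frac{\ln s}{s}\Big)
\end{equation}
for $s\to\infty$, uniformly for bounded $m$. For version A this is evident, with
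\begin{equation}
\gamma=\tfrac{33}{2},\quad w_0=4\ln C_0+\tfrac32\ln D_0-\ln\big(\tfrac12\sqrt{\pi/3}\,\big).
\end{equation}
For version B it is derived in Sec.~\ref{sec:modes}, with $\gamma=7$.

\section{Scaling law of the effective critical temperature}\label{sec:law}
We begin with an exact reduction. The derivative of $\langle u\rangle$ with respect to $G$ is the variance of $u$, which is positive. Moreover, $\langle u\rangle$ tends to $0$ and $1$ for $G\to-\infty$ and $G\to+\infty$. Hence $\langle\xi\rangle=1/2$ holds for exactly one value $G=G_*(x,m)$. For {\it every} volume, the shifted transition line is thus given by
\begin{equation}\label{eq:exact}
\frac{\Delta p(T,\mu_B)}{T^4}=\frac{3\,G_*(x,m)}{4\pi x^3}.
\end{equation}
The function $G_*$ involves neither the bag constant nor the hadronic equation of state.

Our main result is that, uniformly for bounded $m$,
\begin{equation}\label{eq:G}
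G_*=yx+\beta\ln x+g_0+O\Big(\frac{\ln x}{x}\Big),
\end{equation}
where
\begin{gather}
\beta=\gamma-2,\qquad g_0=w_0+\ln(2yI),\nonumber\\
I=\int_0^\infty ds\,s^2e^{-W(s,m)} .\label{eq:coef}
\end{gather}
As a consequence, at fixed $\mu_B$ and for $V\to\infty$,
\begin{multline}\label{eq:main}
\Delta T_C=\frac{T_C}{V\Delta\sigma}\Big[\,yRT_C+\beta\ln(RT_C)+g_0\Big]\\
+O\big(V^{-4/3}\ln V\big),
\end{multline}
with all coefficients taken at $T_C$. The shift exponent is therefore
\begin{equation}
\lambda=\frac23 .
\end{equation}

To derive Eq.~(\ref{eq:G}), we put $G=yx+\beta\ln x+g_0+\eta$ with bounded $\eta$. The integral in Eq.~(\ref{eq:Z}) equals $3x^{-3}\int_0^x\rho\,ds$ with
\begin{equation}
\rho(s)=s^2\exp\big[Gs^3/x^3-W(s)\big].
\end{equation}
We split it at $s=x/2$.

For $s\le x/2$ and large $x$, we have $0\le Gs^3/x^3\le ys/2$, and thus
\begin{equation}
0\le e^{Gs^3/x^3}-1\le \frac{Gs^3}{x^3}\,e^{ys/2}.
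\end{equation}
Since $e^{-W}\le{\rm const}\cdot e^{-3ys/4}$ by Eq.~(\ref{eq:W}), it follows that
\begin{equation}\label{eq:left}
\int_0^{x/2}\!\rho\,ds=I+O(x^{-2}),\quad\int_0^{x/2}\!u\rho\,ds=O(x^{-3}).
\end{equation}

For $s\ge x/2$ we write $s=x-t=vx$. Equation (\ref{eq:W}) gives
\begin{multline}
\ln\frac{\rho(s)}{\rho(x)}=yt-\frac Gx\,t\,(1+v+v^2)\\
+(2-\gamma)\ln v+O\Big(\frac{\ln x}{x}\Big).
\end{multline}
Here $G/x=y+O(x^{-1}\ln x)$ and $1+v+v^2=3+O(t/x)$. The right-hand side is therefore $-2yt+O[(1+t^2)x^{-1}\ln x]$. Because $1+v+v^2\ge7/4$, it is also smaller than $1-yt/2$ for large $x$. Furthermore, $\rho(x)=2yIe^\eta[1+O(x^{-1}\ln x)]$ by the choice of $\beta$ and $g_0$. With $|e^a-e^b|\le|a-b|\max(e^a,e^b)$ and $1-u\le3t/x$, we obtain
\begin{align}
\int_{x/2}^x\rho\,ds&=Ie^\eta+O(x^{-1}\ln x),\nonumber\\
\int_{x/2}^x(1-u)\rho\,ds&=O(x^{-1}).\label{eq:right}
\end{align}
Equations (\ref{eq:left}) and (\ref{eq:right}) combine to
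\begin{align}
Z&=\frac{3I}{x^3}\,e^{p_hV/T}(1+e^\eta)\Big[1+O\Big(\frac{\ln x}{x}\Big)\Big],\label{eq:two}\\
\langle\xi\rangle&=\frac1{1+e^\eta}+O\Big(\frac{\ln x}{x}\Big).
\end{align}
As $\langle\xi\rangle$ is monotonic in $\eta$, it equals $1/2$ at $\eta=O(x^{-1}\ln x)$. This proves Eq.~(\ref{eq:G}).

Now fix a small $\delta>0$. For large $V$, one has $G<G_*$ on $[T_C-\delta,T_C]$ and $G>G_*$ at $T_C+\delta$. By continuity, Eq.~(\ref{eq:exact}) has a solution in between, and every such solution obeys $\Delta T_C=O(R^{-2})$. Then
\begin{equation}
G=\frac{V\Delta\sigma\,\Delta T_C}{T_C}+O(R^{-1}).
\end{equation}
Replacing $T$ by $T_C$ in the explicit terms of Eq.~(\ref{eq:G}) also costs only $O(R^{-1})$.\footnote{This uses that $g_0$ is Lipschitz continuous in $m$. In version B, $\ln Z_1$ is convex in $m$ and lies between $0$ and ${\rm const}\,(1+s^3)$. Hence $\partial W/\partial m=O(1+s^3)$, and $\partial I/\partial m$ is bounded.} Equation (\ref{eq:main}) follows.

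Color-neutrality contributes $12$ to $\gamma$ and nothing to $y$. Its effect on $\Delta T_C$ is thus $4T_C\ln V/(V\Delta\sigma)+O(V^{-1})$, and removing the constraint leaves the leading term unchanged. The treatment of small droplets enters only through $I$, at order $V^{-1}$. The term $-2$ in $\beta$ is due to the fluctuations of $\xi$: the peak of the distribution at $u=1$ is wider than that at $u=0$ by a factor proportional to $x^2$.

The curvature energy of the bag is well known \cite{EG,Mardor,Neergaard}, and balancing it against $V\Delta p$ already suggests a shift of order $R^{-2}$. The two-peak shape of the distribution was observed in Ref.~\cite{SSG}. Equation (\ref{eq:main}) establishes the law for the fluctuating system and fixes the two further terms, which are needed to understand the numerical exponents. It requires $y>0$ and does not apply to variants of the model without curvature term, such as that of Ref.~\cite{Ladrem}.

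\section{The droplet with exact cavity modes}\label{sec:modes}
We now derive Eq.~(\ref{eq:W}) for version B. The single-particle energies are $k/r$. For gluons, $k$ runs over the positive zeros of $j_l(k)$ and $[kj_l(k)]'$ with $l\ge1$ and multiplicity $2l+1$. For quarks and antiquarks, it runs over the positive roots of $j_l(k)=\pm j_{l+1}(k)$ with $l\ge0$ and multiplicity $2l+2$.

We need one published input. For a single color and species, $K(\tau)=\sum_ke^{-\tau k^2}$ has a complete asymptotic expansion in the powers $\tau^{(n-3)/2}$ for $\tau\to0$, beginning with
\begin{align}
K_g&=\frac{\tau^{-3/2}-4\tau^{-1/2}}{3\sqrt\pi}+\frac58+O(\tau^{1/2}),\nonumber\\
K_q&=\frac{\tau^{-3/2}-\tau^{-1/2}}{3\sqrt\pi}+O(\tau^{1/2}).\label{eq:heat}
\end{align}
The first line is Theorem 1 of Ref.~\cite{BGH} for the unit ball. The second is one half of the heat trace of the squared Dirac operator with bag boundary conditions \cite{BG,DAKB}.

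Consider $\zeta(z)=\sum_kk^{-z}$, which obeys
\begin{equation}\label{eq:zeta}
\Gamma(z/2)\,\zeta(z)=\int_0^\infty d\tau\,\tau^{z/2-1}K(\tau).
\end{equation}
By Eq.~(\ref{eq:heat}), its only poles in ${\rm Re}\,z>-2$ are simple ones at $z=3$, $z=1$ and possibly $z=-1$. The residue at $z=3$ is $4/(3\pi)$. The residue at $z=1$ is $-8/(3\pi)$ for gluons and $-2/(3\pi)$ for quarks. In addition, $\zeta_g(0)=5/8$ and $\zeta_q(0)=0$.

To work at arbitrary $\mu_B$ we also need a bound on $\zeta$. Since $|K(\tau)|\le K({\rm Re}\,\tau)$, the remainder after $N$ terms of the expansion is $O(|\tau|^{-3/2})$ in any sector $|\arg\tau|\le\theta_0<\pi/2$. On the real axis it is $O(\tau^{(N-3)/2})$. By the Phragm\'en--Lindel\"of theorem it is $O(|\tau|^{-3/2+N(1-|\theta|/\theta_0)/2})$ on the ray $\arg\tau=\theta$. As $N$ is arbitrary, the expansion holds on all rays with $|\theta|<\pi/2$. Rotating the path in Eq.~(\ref{eq:zeta}) and using Stirling's formula, we find $\zeta(z)=O(e^{\epsilon|{\rm Im}\,z|})$ in vertical strips, away from the poles, for every $\epsilon>0$.

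The trace $Z_0$ without color projection is given by
\begin{equation}
\ln Z_0=8\sum_kf_g(k/s)+6\sum_kf_q(k/s),
\end{equation}
where $f_g(p)=-\ln(1-e^{-p})$ and $f_q(p)=\sum_\pm\ln(1+e^{\pm\pi m-p})$. We evaluate it by the standard Mellin method \cite{DK}. With $\tilde f(z)=\int_0^\infty p^{z-1}f(p)\,dp$,
\begin{equation}\label{eq:mellin}
\sum_kf(k/s)=\int_{{\rm Re}\,z=4}\frac{dz}{2\pi i}\,\tilde f(z)\,\zeta(z)\,s^z .
\end{equation}
Both functions $f$ are analytic and decay exponentially in a sector around the positive axis, uniformly for bounded $m$. Hence $\tilde f$ decays exponentially with $|{\rm Im}\,z|$, and the path may be moved to ${\rm Re}\,z=-3/2$.

For gluons, $\tilde f_g=\Gamma(z)\zeta_R(z+1)=z^{-2}+O(1)$ near $z=0$, where $\zeta_R$ is Riemann's function. For quarks, $\tilde f_q$ has simple poles at $z=0,-1,\dots$, and
\begin{align}
\tilde f_q(3)&=\frac{\pi^4}{3}\Big(\frac7{60}+\frac{m^2}2+\frac{m^4}4\Big),\nonumber\\
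\tilde f_q(1)&=\pi^2\Big(\frac16+\frac{m^2}2\Big).
\end{align}
The pole of the integrand at $z=-1$ is at most double. Collecting the residues,
\begin{equation}\label{eq:Z0}
\ln Z_0=X-ys+5\ln s+8\zeta_g'(0)+O\Big(\frac{\ln s}s\Big).
\end{equation}

The singlet trace follows from the group projection of Refs.~\cite{RT,EGR}, $Z_1=Z_0\int dU\,\phi(U)$. Let $e^{i\theta_a}$ be the eigenvalues of $U\in{\rm SU}(3)$, with $\sum_a\theta_a=0$, and let $n$ be the mean occupation of a mode. Then $\phi$ is a product over modes. Each quark or antiquark mode contributes $\prod_a(1-n+ne^{\pm i\theta_a})$, and each gluon mode contributes
\begin{equation}
\prod_{a<b}\big[1+2n(1+n)(1-\cos(\theta_a-\theta_b))\big]^{-1}.
\end{equation}
We define $S_f=\sum n(1-n)$ for the quarks and antiquarks of one color and $S_g=\sum n(1+n)$ for the gluons of one color. The method of Eq.~(\ref{eq:mellin}) gives
\begin{equation}
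S_f=\frac{8\pi}9(1+3m^2)s^3+O(s),\quad S_g=\frac{4\pi}9s^3+O(s^2).
\end{equation}
Hence $S\equiv S_f+6S_g=C_0s^3+O(s^2)$.

The quark factors imply $|\phi|\le\exp[-S_f\sum_a(1-\cos\theta_a)]$. The region $|\theta|>s^{-3/2}\ln s$ therefore contributes less than any power of $1/s$. In the remaining region we expand $\ln\phi$, whose linear terms cancel. Beyond second order, the quarks contribute $O(s^3|\theta|^3)$. The gluons contribute $O(s^4|\theta|^4)$, because $n(1+n)\le s^2/k^2$ and $\sum_kk^{-4}$ converges. Thus
\begin{equation}
\ln\phi=-\frac S2\sum_a\theta_a^2+O(s^{-3/2}\ln^3s).
\end{equation}
Up to relative corrections $O(|\theta|^2)$, the Haar measure is $\prod_{a<b}(\theta_a-\theta_b)^2d\theta_1d\theta_2/(24\pi^2)$. The Gaussian integral equals $S^{-4}/(\sqrt3\pi)$, so the familiar saddle-point factor \cite{EGR} survives for the discrete spectrum:
\begin{equation}
\frac{Z_1}{Z_0}=\frac{1+O(1/s)}{\sqrt3\,\pi\,C_0^4\,s^{12}} .
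\end{equation}
Together with Eq.~(\ref{eq:Z0}), this proves Eq.~(\ref{eq:W}) with
\begin{equation}
\gamma=12-5=7,\quad w_0=\ln(\sqrt3\pi C_0^4)-8\zeta_g'(0).
\end{equation}
Finally, $W$ is bounded for bounded $s$ because $1\le Z_1\le Z_0$.

The scaling law (\ref{eq:main}) thus holds for the exact modes with the same leading term as in version A, but with $\beta=5$ instead of $29/2$. Without color projection it holds with $\beta=-7$. Terms beyond the curvature energy have been discussed for a single bag in Refs.~\cite{DeFrancia,DFL,Neergaard}. For the transition temperature they matter as much as the color constraint: the gluonic term $5\ln s$, which is absent from Eq.~(\ref{eq:WA}), cancels $5/12$ of the logarithm produced by color-neutrality.

\section{The apparent exponent of small systems}\label{sec:run}
We return to version A, for which $\beta=29/2$. Equation (\ref{eq:exact}) relates the excess pressure $\Delta p/T^4$ to the reduced volume $VT^3$. We denote the local exponent of this relation by $\lambda(x)$. Keeping the three explicit terms of Eq.~(\ref{eq:G}), it is
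\begin{equation}\label{eq:run}
\lambda(x)=1-\frac13\frac{d\ln G_*}{d\ln x}
\simeq\frac23+\frac{\beta\ln x+g_0-\beta}{3(yx+\beta\ln x+g_0)} .
\end{equation}
With $L=\ln x+g_0/\beta$ and $h=(y/\beta)e^{-g_0/\beta}$, the last fraction reads $(L-1)/[3(L+he^L)]$. It has a single maximum, located where $he^L(L-2)=1$. Setting $w=L-2$, we find
\begin{equation}\label{eq:max}
\lambda_{\max}=\frac23+\frac{w}{3(1+w)},\qquad we^w=\frac\beta y\,e^{g_0/\beta-2}.
\end{equation}
This number contains neither $B$ nor $p_h$.

At $\mu_B=0$ one has $y=13.26$, $w_0=15.61$ and $W(1)=29.36$. Up to terms of order $e^{-W(1)}$, $I=1/[3W(1)]$, and hence $g_0=14.41$. The maximum is $\lambda_{\max}=0.743$ and lies at $x\approx3.7$. It is very broad: Eq.~(\ref{eq:run}) gives $0.73$ at both $x=2$ and $x=10$, and still $0.68$ at $x=100$. Table~\ref{tab:mu} shows that its height hardly depends on $\mu_B$.

\begin{table}[t]
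\caption{The constant $g_0$ and the maximal running exponent (\ref{eq:max}) in version A, and the amplitude $A$ of Eq.~(\ref{eq:amp}). For orientation, $\mu_B$ is given on the phase boundary for $B^{1/4}=215$~MeV and $p_h=0$.}\label{tab:mu}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m^2$&$\mu_B$ (GeV)&$g_0$&$\lambda_{\max}$&$A$\\ \hline
0&0&14.4&0.743&2.06\\
1/2&0.80&17.1&0.742&1.99\\
1&0.97&19.0&0.740&2.01\\
2&1.12&21.8&0.736&2.11
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{eq:run}) rests on a truncated expansion. We therefore confirm it at $\mu_B=0$ by bounds on the exact $G_*$. For $s\ge1$ the function $W$ is concave in $s^3$, since $s$, $\ln C$ and $\ln D=\ln s+\ln(D_0s^2-y/3)$ are. At $s=1$ its slope with respect to $s^3$ drops from $29.4$ to $9.6$. Hence $\psi(u)=Gu-W(xu^{1/3})$ is convex on $[0,1]$, and it is linear up to $u_0=x^{-3}$.

Now $G<G_*$ holds if and only if $Q<H$, where
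\begin{equation}
H=\int_0^{1/2}\!(1-2u)e^\psi du,\quad Q=\int_{1/2}^1\!(2u-1)e^\psi du .
\end{equation}
We introduce the slopes
\begin{align}
a_0&=x^3W(1)-G,\qquad a_1=G-xW'(x)/3,\nonumber\\
a_2&=G-2\,[W(x)-W(2^{-1/3}x)],
\end{align}
all of which are positive in the cases below. A convex function lies above its tangents and below its chords. For $u_0\le1/2$ this gives
\begin{gather}
\frac{a_0-2}{a_0^2}\le H\le\frac1{a_0}+\frac12\max\big(e^{\psi(u_0)},e^{\psi(1/2)}\big),\nonumber\\
\frac{a_1-2}{a_1^2}\le Q\,e^{W(x)-G}\le\frac1{a_2}.\label{eq:HQ}
\end{gather}
The three numbers $W(x)$, $W(2^{-1/3}x)$ and $xW'(x)/3$ are $53.714$, $44.504$ and $14.256$ for $x=2$. For $x=10$ they are $186.256$, $155.082$ and $49.71$. Inserting them, we obtain Table~\ref{tab:bounds}, and thus
\begin{equation}\label{eq:brack}
51.9<G_*(2)<52.3,\qquad180.6<G_*(10)<181.0 .
\end{equation}
The three explicit terms of Eq.~(\ref{eq:G}) give $51.0$ and $180.4$. By Eq.~(\ref{eq:brack}), the exact mean exponent over this range satisfies
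\begin{equation}
0.741<1-\frac{\ln[G_*(10)/G_*(2)]}{3\ln5}<0.744 .
\end{equation}

\begin{table}[t]
\caption{The bounds (\ref{eq:HQ}) at $\mu_B=0$.}\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{cccc}
$x$&$G$&$H$&$Q$\\ \hline
2&51.9&$>5.3\times10^{-3}$&$<4.9\times10^{-3}$\\
2&52.3&$<5.5\times10^{-3}$&$>6.0\times10^{-3}$\\
10&180.6&$>3.4\times10^{-5}$&$<3.0\times10^{-5}$\\
10&181.0&$<3.5\times10^{-5}$&$>3.8\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

To convert this into a temperature shift one needs $p_h$. As an illustration we take $p_h\propto T^4$, normalized to the values $T_C=155$~MeV and $B^{1/4}=215$~MeV of Ref.~\cite{SBG2}. The left-hand side of Eq.~(\ref{eq:exact}) is then $B(T_C^{-4}-T^{-4})$. The two points in Eq.~(\ref{eq:brack}) correspond to $\Delta T_C\approx22.6$~MeV at $V\approx46~{\rm fm}^3$ and $\Delta T_C\approx0.455$~MeV at $V\approx8.6\times10^3~{\rm fm}^3$. The exponent between them is $0.747$.

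We have not recomputed the resonance gas, for which Ref.~\cite{SBG2} reports $\lambda\approx0.75$ and a shift of about $25$~MeV at $50~{\rm fm}^3$. The agreement nevertheless shows where the fitted exponent comes from. In the volumes of interest for nuclear collisions, the logarithmic and constant terms make up between one half and one quarter of $G_*$, and $\lambda(x)$ happens to pass through its maximum. Since this value is not a critical exponent, its similarity to the one inferred in Ref.~\cite{SBG2} from the lattice results of Ref.~\cite{Berg} does not indicate a common scaling law.

\section{Dependence on the baryochemical potential}\label{sec:mu}
A second observation of Ref.~\cite{SBG2} is that even the absolute shifts nearly coincide for different $\mu_B$. This follows from the leading term of Eq.~(\ref{eq:main}). The entropy density of the plasma is $\sigma_q=\pi^2T^3(74/45+2m^2)$, and on the phase boundary $\pi^2T_C^4P=B+p_h$. In both versions, therefore,
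\begin{align}
\lim_{R\to\infty}R^2\Delta T_C&=\frac{3}{4\pi^{3/2}}\,\frac{\sigma_q}{\Delta\sigma}\,\frac{A(m)}{(B+p_h)^{1/4}},\nonumber\\
A(m)&=\frac{95+45m^2}{37+45m^2}\,P^{1/4}.\label{eq:amp}
\end{align}
The first factor of $A$ decreases with $m^2$ and the second increases. They compensate within a few percent up to $\mu_B\approx1.1$~GeV (Table~\ref{tab:mu}). In this range the amplitude varies essentially only through the hadronic corrections in Eq.~(\ref{eq:amp}).

The compensation is accidental, and $A$ diverges for $T_C\to0$. We now show that in version A the exponent itself changes there. The threshold $r=1/T$ for small droplets is not meaningful in this limit. We replace it by $r_0=(T^2+\mu_q^2/\pi^2)^{-1/2}$ with $\mu_q=\mu_B/3$, which agrees with it at $\mu_B=0$. We assume that $\Delta p$ is continuously differentiable in $T^2$ and $\mu_B$ near the whole phase boundary, including its end point, with $b=\partial\Delta p/\partial T^2>0$. This is the case, e.g., for $p_h=0$. Then, uniformly along the boundary,
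\begin{equation}\label{eq:cross}
\Delta T_C=\Big(\sqrt{T_C^2+\ell^2/R^2}-T_C\Big)[1+o(1)],
\end{equation}
where
\begin{equation}
\ell^2=\frac{3\kappa}{4\pi b},\qquad\kappa=yT^2=\frac{38\pi}9T^2+\frac{2\mu_q^2}\pi
\end{equation}
are taken at $T_C$.

For the proof, note that $\kappa$ and $r_0$ lie between positive constants near the phase boundary. For $r_0\le r\le R$, both $C/T$ and $TD$ lie between a positive constant and ${\rm const}\cdot R^3$. As $T\ln T$ is bounded, $TW=\kappa r+O(\ln R)$ for all $r\le R$, uniformly in $T$. The weight of $v=r/R$ is thus
\begin{equation}
v^2\exp\Big\{\frac{\kappa R}T\Big[\alpha v^3-v+O\Big(\frac{\ln R}R\Big)\Big]\Big\},\quad\alpha=\frac{V\Delta p}{\kappa R}.
\end{equation}
Fix $0<\epsilon\le1/5$. For $\alpha=1+\epsilon$, the function $\alpha v^3-v$ is nonpositive for $v^3\le3/4$, and exceeds $\epsilon/2$ on a fixed interval next to $v=1$. Hence $\langle u\rangle>1/2$ for large $R$. For $\alpha=1-\epsilon$, it is below $-\epsilon/2$ for $v^3\ge1/4$, and at least $-\epsilon/4$ for $v\le\epsilon/4$. Hence $\langle u\rangle<1/2$ for large $R$. By monotonicity, $\alpha\to1$ uniformly at $T_C^{\rm eff}$. With $\Delta p=b\,(T^2-T_C^2)[1+o(1)]$, this is Eq.~(\ref{eq:cross}).

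The local exponent of the function in Eq.~(\ref{eq:cross}) is $(1+T_C/T_C^{\rm eff})/3$. It crosses over from $2/3$ for $RT_C\gg\ell$ to $1/3$ for $RT_C\ll\ell$. At the end point itself,
\begin{equation}
\Delta T_C\simeq\ell/R\propto V^{-1/3},
\end{equation}
with $\ell^2=3/(2\pi^2)$ if $p_h=0$. We have established this last result only for version A, which ignores shell effects.

\section{Susceptibilities at the shifted transition}\label{sec:chi}
Equation (\ref{eq:two}) also determines the cumulants of the baryon number in both versions. We define them by
\begin{equation}
VT^3\chi_j^B=\frac{\partial^j\ln Z}{\partial(\mu_B/T)^j},
\end{equation}
and consider $V\to\infty$ at fixed $\eta$. Let $q=e^\eta/(1+e^\eta)$ be the probability of the plasma phase.

Suppose first that $\Delta n=\partial\Delta p/\partial\mu_B\ne0$. A change of $\mu_B/T$ by $z/(V\Delta n)$ changes $\eta$ by $z+o(1)$. The function
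\begin{equation}
F_V(z)=\frac{x^3}{3I}\,e^{-p_hV/T}Z,
\end{equation}
with $I$ held at $z=0$, therefore tends to $1+e^{\eta+z}$ for real $z$. It is also bounded on bounded sets of complex $z$. In version A this holds because $G$ and $W$ change only by $O(1)$. In version B it follows from $|Z_1(m)|\le Z_1({\rm Re}\,m)$ and from the fact that $p_hV$ changes by $O(1)$ in its real part. By Vitali's theorem all derivatives converge. The factor $e^{p_hV/T}$ adds only $O(V)$ to each cumulant, so that
\begin{align}
VT^3\chi^B_2&=(V\Delta n)^2\,[q(1-q)+o(1)],\nonumber\\
\chi^B_4/\chi^B_2&=(V\Delta n)^2\,[1-6q(1-q)+o(1)].\label{eq:chi}
\end{align}

At $\mu_B=0$ we put $\mu_B/T=z/\sqrt{VT^3}$ instead. Let $\Delta\chi=\chi_2^q-\chi_2^h$ be the difference of the bulk susceptibilities. Since $\Delta p$ is even in $\mu_B$, the same argument gives $F_V\to1+\exp(\eta+\Delta\chi\,z^2/2)$, and hence
\begin{equation}\label{eq:chi0}
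\frac{\chi_4^B}{\chi_2^B}=VT^3\Big[\frac{3q(1-q)\,\Delta\chi^2}{\chi_2^h+q\,\Delta\chi}+o(1)\Big].
\end{equation}

The two-state form (\ref{eq:chi}) is the one known for first order transitions \cite{Binder}, recently worked out to all orders in Ref.~\cite{Vega}. In the present model it is a consequence of the curvature energy. For $W=0$, the case used in Ref.~\cite{SBG2} to exhibit the damping of critical fluctuations, $u$ is uniformly distributed at the transition. Its second and fourth cumulants are then $1/12$ and $-1/120$, instead of $1/4$ and $-1/8$. At the transition of a large system, the finite-size terms thus raise $\chi_2^B$ by a factor of $3$ and $|\chi_4^B/\chi_2^B|$ by a factor of $5$ if $\Delta n\neq0$. At $\mu_B=0$ they raise $\chi_4^B/\chi_2^B$ by a factor of $3$. This quantifies the remark of Ref.~\cite{SSG} that these terms counteract the rounding of the transition.

\section{Summary}
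We have shown that the shift of the effective critical temperature in the two-phase coexistence model obeys Eq.~(\ref{eq:main}). Its exponent is $\lambda=2/3$, and its leading term is due to the curvature energy. Color-neutrality is numerically important in small systems, but it contributes only at order $V^{-1}\ln V$. The law remains valid for the exact modes of the bag, where the gluon spectrum cancels $5/12$ of this logarithm. The value $0.75$ and its insensitivity to $B$ and $\mu_B$ are explained by the maximum (\ref{eq:max}) of a running exponent. With the approximate equation of state, the exponent drops to $1/3$ at the zero-temperature end of the phase boundary.

These results concern a single spherical droplet of free massless partons, and not QCD itself. Quark masses would add a surface energy \cite{Berger}, for which one expects $\lambda=1/3$ in very large systems \cite{Borgs}. Hadronic bubbles inside the plasma \cite{Mardor,Neergaard} are also outside the model.

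\end{document}
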